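# What trial and error can reach: a classification of dialectical completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magari's dialectical systems, and their $p$- and $q$-dialectical extensions, build theories by proposing axioms and retracting those that fail. We determine exactly which complete theories they represent. A completion $A$ is dialectical if and only if it has c.e. truth-table degree. It is $p$-dialectical if and only if it is $q$-dialectical, if and only if $C\le_m A\le_{\mathrm T}C$ for some c.e. set $C$. For completions, $p$-dialectical systems simulate every computable trial-and-error procedure that never retracts a correct list of hypotheses. Peano arithmetic has exactly one dialectical completion up to deduction-preserving computable isomorphism, and it is the same as that of ZFC. We classify the $p$-dialectical completions of arithmetic up to computable isomorphism, and construct a completion of degree $\mathbf 0'$ that none of these procedures reaches.

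## 1. Introduction

Magari [9] introduced dialectical systems, here called *$d$-systems*, as a model of mathematics done by trial and error. A $d$-system proposes axioms in turn and discards an axiom when it leads to a contradiction. A $p$-system [1] replaces the offending axiom by another. A $q$-system [2] can do both. The basic problem is to determine which theories, and in particular which completions of arithmetic, these systems produce in the limit.

The best previous results are degree bounds and separations.

* Bernardi [6] showed that every c.e. truth-table degree contains a $d$-dialectical completion of a propositional theory.
* Amidei, Pianigiani, San Mauro and Sorbi [3] showed that the $d$- and $q$-dialectical sets have exactly the c.e. Turing degrees and the $\Pi^0_1$ enumeration degrees. The former sets are $\omega$-c.e., while the latter occur throughout the Ershov hierarchy.
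* Amidei, Andrews, Pianigiani, San Mauro and Sorbi [1, Theorem 6.3] constructed a $p$-dialectical completion of Peano arithmetic (PA) outside any given uniformly $\Delta^0_2$ class. Their system reasons in a specially constructed extension of PA.
* Andrews and San Mauro [4] constructed a $q$-dialectical set that is not $p$-dialectical, solving the problem posed in [1].

This paper gives necessary and sufficient conditions (Theorems A and B), a uniqueness theorem (Theorem C), and a classification up to isomorphism (Theorem D). For completions of PA, regarded as sets of sentences, the resulting picture is
$$d\text{-dialectical}\ \subsetneq\ p\text{-dialectical}\ =\ q\text{-dialectical}\ =\ \text{conservatively reachable}\ \subsetneq\ \text{degree }\mathbf 0'.$$
The main theorem of [1] follows in a stronger form. The separation of [4] turns out to be impossible for belief sets with a conjunction.

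## 2. Definitions and results

### Systems

A *consequence operator* is an enumeration operator $H$ with $X\subseteq H(X)=H(H(X))$ and $H(\emptyset)\neq\emptyset$, together with a number $c$ such that $H(\{c\})=\omega$. A set $X$ is *inconsistent* if $c\in H(X)$.

A $d$-system consists of such an operator and a computable permutation $f_0,f_1,\dots$ of $\omega$. A $p$-system also has a computable function $r$ all of whose forward orbits are infinite. A $q$-system has, in addition, a counterexample symbol $c^-$. Call a finite set *faulty* if it yields $c$ or, in a $q$-system, $c^-$.

We describe runs by strings, as in [4]. It will not matter whether $c,c^-$ are numbers, as in [1], or extra symbols, as in [4]. A state is a finite string over $\omega\cup\{*\}$, initially empty. Its *content* is the set of numbers occurring in it. At each stage the system uses a fixed computable approximation to $H$ to look for a prefix of the state with faulty content.

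* If it sees none, it appends $f_n$, where $n$ is the current length.
* Otherwise it cuts the state back to the shortest such prefix and changes its last entry $x$. A $d$-system writes $*$. A $p$-system writes $r(x)$. A $q$-system writes $*$ if it has derived $c$ from this prefix, and $r(x)$ otherwise.

As in the results of [1] on completions, all systems are assumed consistent and loopless: $\emptyset$ is not faulty, and every position stabilizes. The system *represents* the content of the limit string $\tau$. Sets so represented are called $d$-, $p$- or $q$-*dialectical*. Every $p$-dialectical set is $q$-dialectical ([1, Theorem 2.2]; in [4] this holds by definition).

The limits of $d$- and $p$-systems have the following descriptions [1, §1].

**(D)** A $d$-system represents the set $A$ such that $f_n\in A$ if and only if $\{f_i\in A:i<n\}\cup\{f_n\}$ is consistent.

**(P)** In a $p$-system, $\tau(n)$ is the first term of $f_n,r(f_n),r^2(f_n),\dots$ consistent with $\{\tau(i):i<n\}$. The run is loopless exactly when such a term always exists.

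### Theories

Theories are in classical logic, with a primitive sentence $\bot$. We identify sentences with numbers so that compounds come after their components. Write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$.

Throughout, $T$ is a consistent c.e. theory. A *completion* of $T$ is a maximal consistent set of sentences containing $T$. A system is *over $T$* if $H(X)=\{\varphi:T\cup X\vdash\varphi\}$ and $c=\bot$. Such systems have connectives in the sense of [1, 9]. By (D), the sets that are $d$-dialectical over $T$ are the completions given by Lindenbaum's construction along computable listings of the sentences.

We call $T$ *effectively inseparable* (e.i.) if there is a computable sequence of sentences $R_e$ such that
$$\text{program }e\text{ outputs }v\in\{0,1\}\quad\Longrightarrow\quad T\vdash R_e^{\,v}.$$
Here programs take no input. This is one of the standard equivalent forms of the notion [12]. Every consistent c.e. theory interpreting Robinson's arithmetic is e.i. So is every consistent c.e. extension of an e.i. theory.

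A set $A$ with $\emptyset\ne A\ne\omega$ *has conjunction* if there is a computable operation $\wedge$ with $x\wedge y>\max(x,y)$ such that $x\wedge y\in A$ if and only if $x,y\in A$. Every consistent deductively closed set of sentences has conjunction.

### Two further notions

A *procedure* is any computable sequence $(\tau_s)$ of finite strings over $\omega\cup\{*\}$ converging pointwise to an infinite string $\tau$. Its *outcome* is the content of $\tau$. It *retracts* a string if, for some $s$, the string is a prefix of $\tau_s$ but not of $\tau_{s+1}$.

The procedure is *conservative* if no retracted string has content included in the outcome. It is *$T$-conservative* if every retracted string has content inconsistent with $T$. There is no restriction on how new hypotheses are chosen. They may depend on the whole history of the run.

A c.e. set $C$ is *tested in $(T,A)$* if there is a computable sequence of sentences $\chi_x$ with
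$$x\notin C\ \Longrightarrow\ \chi_x\in A,\qquad\qquad x\in C\ \Longrightarrow\ T\vdash\neg\chi_x .$$

### Results

Let $K$ be the halting set. The first theorem shows that the difference between discarding and replacing axioms is the difference between truth-table and Turing reducibility.

**Theorem A (fixed base theory).** *Let $A$ be a completion of $T$.*

1. *$A$ is $d$-dialectical over $T$ if and only if $A\le_{tt}C$ for some c.e. set $C$ tested in $(T,A)$.*
2. *The following are equivalent:*
   * *$A$ is $p$-dialectical over $T$;*
   * *$A$ is the outcome of a $T$-conservative procedure;*
   * *$A\le_{\mathrm T}C$ for some c.e. set $C$ tested in $(T,A)$.*

*In (2), the listing $f$ can be any prescribed computable permutation with $f_0=\bot$.*

**Theorem B (arbitrary consequence operators).**

1. *A completion is $d$-dialectical if and only if it is tt-equivalent to a c.e. set.*
2. *A set $A$ with conjunction is $p$-dialectical if and only if it is $q$-dialectical, if and only if $\overline C\le_m A\le_{\mathrm T}C$ for some c.e. set $C$. For a completion, these hold if and only if it is the outcome of a conservative procedure.*
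3. *A $d$-dialectical (respectively $p$-dialectical) completion of $T$ is $d$-dialectical (respectively $p$-dialectical) over a c.e. extension of $T$.*
4. *An arbitrary set $X$ is tt-equivalent to a $p$-dialectical set if and only if it is tt-equivalent to a $q$-dialectical set, if and only if $C\le_{tt}X\le_{\mathrm T}C$ for some c.e. set $C$.*

An *isomorphism* from $T$ to $T'$ is a computable bijection $F$ between their sentences such that
$$T\vdash\beta(\varphi_1,\dots,\varphi_n)\iff T'\vdash\beta(F\varphi_1,\dots,F\varphi_n)$$
for every propositional formula $\beta$ and all sentences $\varphi_i$. Pour-El and Kripke [11] proved that any two e.i. theories are isomorphic. We show that the isomorphism can also be made to match any two Lindenbaum completions.

**Theorem C (uniqueness).** *Let $T,T'$ be e.i.*

1. *A completion $A$ of $T$ is $d$-dialectical over $T$ if and only if $A\le_{tt}K$ and $K$ is tested in $(T,A)$. It is a $d$-dialectical set if and only if $A\equiv_{tt}K$.*
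2. *If $A$ is $d$-dialectical over $T$ and $A'$ is $d$-dialectical over $T'$, then some isomorphism from $T$ to $T'$ carries $A$ onto $A'$.*

**Theorem D (classification).** *Let $T$ be e.i.*

1. *A completion $A$ of $T$ is a $p$-dialectical set if and only if $A\le_{\mathrm T}K$ and some Turing complete c.e. set is m-reducible to $A$.*
2. *Up to computable permutations of $\omega$, the completions that are $p$-dialectical over $T$ are classified by their tt-degrees. The tt-degree of $X$ occurs if and only if $X\le_{\mathrm T}K$ and $X$ tt-computes both a completion of $T$ and a Turing complete c.e. set.*

**Theorem E (range and limits).** *Let $T$ be e.i.*

1. *Every $\Delta^0_2$ set is 1-reducible to a completion that is $p$-dialectical over $T$.*
2. *Some completion $A$ that is $p$-dialectical over $T$ satisfies $A<_{tt}K$. It is therefore $\omega$-c.e. but not $d$-dialectical.*
3. *There is a completion $A\equiv_{\mathrm T}K$ of $T$ such that every c.e. set tt-reducible to $A$ is low. It is not $q$-dialectical, and is not the outcome of any conservative procedure.*

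Thus in D(1) the complete c.e. set cannot be required to be $K$, and m-reducibility cannot be weakened to Turing reducibility.

**Scope.** Sets without conjunction are classified here only up to tt-equivalence. Theorem B is compatible with [1, Theorem 4.6], which reduces certain $q$-systems to $d$-systems. That result assumes that the operator has connectives, that $c^-$ is itself a sentence, and that the approximation is good.

### Background and credit

We use the recursion theorem and the following standard facts; see [10, 13].

* 1-equivalent sets are computably isomorphic (Myhill).
* A Turing reduction that is total on every oracle is a tt-reduction (Nerode).
* A set is $\omega$-c.e. if and only if it is tt-reducible to $K$.
* A c.e. set that computes a function $g$ with $g(e)\neq\Phi_e(e)$ for all $e$ is Turing complete (Arslanov).
* Every nonempty $\Pi^0_1$ subclass of $2^\omega$ has a member $B$ with $B'\le_{tt}K$ (the superlow basis theorem).
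* If $(k_t)$ is an injective computable enumeration of $U$, then $\{s:\exists t>s\ (k_t<k_s)\}$ is c.e. and Turing equivalent to $U$ (Dekker).

If $A$ is a completion, a truth-table condition on $A$ can be expressed by one sentence, which can be padded with double negations. Hence
$$X\le_{tt}A\iff X\le_1A\iff \overline X\le_1 A. \tag{1}$$

Lemma 3.3 is the usual leftmost-path argument (compare [8, 3]), and Lemma 4.1 is Rosser's trick. The back-and-forth scheme in §4 follows [11]. Lemma 5.1 is the usual coding into completions. Lemma 4.2 uses a completion to fill in a partial truth table, a known device that I recall from work of Kummer and Stephan. The word "conservative" is borrowed from learning theory [5]; the almost c.e. approximations of [7] are a related notion.

## 3. The representation theorems

### From procedures to c.e. sets

**Lemma 3.1.** *The run of a $d$-, $p$- or $q$-system retracts only strings with faulty content, and it is conservative. Its outcome $A$ is computable from its limit string $\tau$.*

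*Proof.* A retracted string extends the faulty prefix found at that stage, so its content is faulty.

No prefix of $\tau$ has faulty content. Otherwise the fault would be seen at a stage after that prefix had stabilized, and one of its entries would change. Hence no finite subset of $A$ is faulty, and the run is conservative.

We claim that $f_n\in A$ if and only if $\tau(n)=f_n$. One direction is trivial. Suppose $\tau(n)\neq f_n$. When position $n$ is appended for the last time, the state is $(\tau{\restriction}n)^\frown f_n$. This string is later retracted, so $f_n\notin A$ by conservativity. ∎

**Lemma 3.2.** *Let a conservative procedure have limit $\tau$ and outcome $A$. There are a c.e. set $C\ge_{\mathrm T}\tau$ and a computable sequence of finite sets $D_x$ such that $x\notin C\iff D_x\subseteq A$. For $x\in C$, the set $D_x$ is the content of a retracted string.*

*Proof.* Computably list all prefixes of all states as $\pi_0,\pi_1,\dots$. Let $D_x$ be the content of $\pi_x$, and let $C=\{x:\pi_x\text{ is retracted}\}$.

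If $x\notin C$, then $\pi_x$ is a prefix of $\tau$, so $D_x\subseteq A$. If $x\in C$, then $D_x\not\subseteq A$ by conservativity. In particular, the strings $\pi_x$ with $x\notin C$ are exactly the finite prefixes of $\tau$. So $\tau\le_{\mathrm T}C$. ∎

**Lemma 3.3.** *Every $d$-dialectical set $A$ is tt-equivalent to a c.e. set $C$. If the system is over $T$, then $C$ can be chosen to be tested in $(T,A)$.*

*Proof.* Put $\alpha(i)=A(f_i)$. Order the binary strings of each length lexicographically, and let $S_\varepsilon=\{f_i:\varepsilon(i)=1\}$. By (D), $\alpha{\restriction}n$ is the greatest $\varepsilon\in2^n$ with $S_\varepsilon$ consistent. Let
$$C=\{\varepsilon: S_{\varepsilon'}\text{ is inconsistent for all }\varepsilon'\ge\varepsilon\text{ of length }|\varepsilon|\}.$$
This set is c.e., and $\varepsilon\in C$ if and only if $\varepsilon>\alpha{\restriction}|\varepsilon|$. Hence $C\equiv_{tt}A$. Over $T$, it is tested by $\chi_\varepsilon=\bigvee_{\varepsilon'\ge\varepsilon}\bigwedge S_{\varepsilon'}$. ∎

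### From c.e. sets to systems

The function $r$ must be total and cannot consult the state of the run. The next lemma works within this restriction. It uses contradictory proposals to reserve positions at which sequences of hypotheses are tried.

**Lemma 3.4.** *Let $H$ be a consequence operator, $A$ a consistent set, and $f$ a computable permutation. Let $0=n_0<n_1<\cdots$ be computable, with each $\{f_{n_j}\}$ inconsistent. Suppose $(j,s)\mapsto\theta_{j,s}$ is a computable injection whose range is decidable and contains no $f_{n_j}$, and that:*

* *(i) either $\theta_{j,s}\in A$ or $\{\theta_{j,s}\}$ is inconsistent;*
* *(ii) for each $j$, $\theta_{j,s}\in A$ for all large $s$;*
* *(iii) if $\theta_{j,s}\in A$, $i<n_{j+1}$ and $f_i\notin A$, then $\{\theta_{j,s},f_i\}$ is inconsistent.*

*Then $A$ is represented by a $p$-system with operator $H$ and listing $f$.*

*Proof.* Define
$$r(f_{n_j})=\theta_{j,0},\qquad r(\theta_{j,s})=\theta_{j,s+1},\qquad r(x)=\theta_{0,0}\ \text{ for all other }x.$$
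This function is computable and has infinite forward orbits. By (ii), every orbit meets $A$.

We show by induction, using (P), that $\tau(n)$ exists and is the first term of the orbit of $f_n$ lying in $A$. The earlier entries lie in $A$, so every member of $A$ is consistent with them. Every term of the orbit after the first is some $\theta_{j,s}$. By (i), such a term is rejected if it lies outside $A$.

It remains to see that $f_n$ is rejected if $f_n\notin A$. This is clear if $n=n_j$. If $n_j<n<n_{j+1}$, then $\tau(n_j)$ is some $\theta_{j,s}\in A$, and (iii) applies.

Thus $\tau$ contains only members of $A$, and it contains every $f_n\in A$. ∎

We apply the lemma twice, with the following terminology. Suppose the target set is $\Gamma^C$, where $\Gamma$ is a Turing functional and $C$ has a computable enumeration $(C_s)$.

Call $(j,s)$ *ready* if, for every $i<n_{j+1}$, the computation $\Gamma^{C_s}(f_i)$ halts within $s$ steps with a value $v_{i,s}\in\{0,1\}$. In that case let $N_{j,s}$ be the finite set of oracle queries answered negatively in these computations. Call $(j,s)$ *correct* if it is ready and $N_{j,s}\cap C=\emptyset$.

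Readiness is decidable and incorrectness is c.e. A correct pair has $v_{i,s}=\Gamma^C(f_i)$ for all $i<n_{j+1}$. For each $j$, the pair $(j,s)$ is correct for all large $s$.

### Proof of Theorem A

**(1)** Necessity is Lemma 3.3. Conversely, let $A\le_{tt}C$, with $C$ tested by $(\chi_x)$. Given $\varphi$, take its truth-table condition and replace each query "$x\in C$" by $\neg\chi_x$. This gives a Boolean combination $\beta_\varphi$ of the $\chi_x$ with $(\varphi\leftrightarrow\beta_\varphi)\in A$.

For each sentence $\varphi$ in turn, list the $\chi_x$ used in $\beta_\varphi$, then $\varphi\leftrightarrow\beta_\varphi$, and then $\varphi$. Each entry either belongs to $A$ or is refuted by $T$ together with the earlier entries belonging to $A$. This is immediate for the first two kinds of entry. For the third, $T$ and those earlier entries decide each relevant $\chi_x$ as $A$ does, and hence decide $\varphi$ as $A$ does.

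Keep only first occurrences, obtaining a computable permutation $f$. By (D) and induction, the resulting $d$-system over $T$ represents $A$.

**(2)** The run of a $p$-system over $T$ is $T$-conservative by Lemma 3.1.

Suppose $A$ is the outcome of a $T$-conservative procedure. The procedure is conservative because $A$ is consistent with $T$. The set $C$ of Lemma 3.2 is tested by $\chi_x=\bigwedge D_x$. Moreover $A$ is c.e. in $C$, and is therefore computable in $C$ because it is a completion.

Finally, suppose $A=\Gamma^C$ with $C$ tested by $(\chi_x)$. Let $f$ be any computable permutation with $f_0=\bot$. Let $n_0<n_1<\cdots$ be the positions in $f$ of the sentences $\neg^{2k}\bot$, $k\ge0$. Put $\eta_{j,s}=\bot$ if $(j,s)$ is not ready, and otherwise
$$\eta_{j,s}=\bigwedge_{x\in N_{j,s}}\chi_x\ \wedge\bigwedge_{i<n_{j+1}}f_i^{\,v_{i,s}}.$$
Set $\theta_{j,s}=\eta_{j,s}\wedge\neg^{2\langle j,s\rangle+1}\bot$. The last conjunct is a tautology recording $(j,s)$. So the family is injective, has decidable range, and avoids the $f_{n_j}$.

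If $(j,s)$ is correct, then $\theta_{j,s}\in A$, and it decides every $f_i$ with $i<n_{j+1}$. Otherwise $T$ refutes $\theta_{j,s}$. Lemma 3.4 applies. ∎

### Proof of Theorem B

**(2)** Let $A$ have conjunction, and fix $a\in A$ and $b\notin A$. If $A$ is $q$-dialectical, Lemmas 3.1 and 3.2 give a c.e. set $C$ with $A\le_{\mathrm T}C$. The map $x\mapsto\bigwedge(D_x\cup\{a\})$ reduces $\overline C$ to $A$. The same holds for a completion that is the outcome of any conservative procedure, since it is c.e. in $C$ and hence computable in $C$.

Conversely, let $g$ m-reduce $\overline C$ to $A$, and suppose $A\le_{\mathrm T}C$. The numbers $x,\ x\wedge a,\ (x\wedge a)\wedge a,\dots$ are distinct, and either all or none of them belong to $A$. By Myhill's theorem, $A$ is therefore computably isomorphic to
$$B=\{\langle x,k\rangle:x\in A,\ k\in\omega\}.$$
Systems can be transported along computable permutations, so it suffices to represent $B$. Write $B=\Gamma^C$.

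Choose a computable permutation with $f_{2j}=\langle b,2j\rangle$. Put $n_j=2j$ and $c=f_0$. Let $y_{j,s}=\bigwedge(\{a\}\cup g(N_{j,s}))$ if $(j,s)$ is ready, and $y_{j,s}=b$ otherwise. Put
$$\theta_{j,s}=\langle y_{j,s},\,2\langle j,s\rangle+1\rangle .$$
Then $\theta_{j,s}\in B$ if and only if $(j,s)$ is correct. Call the following sets *forbidden*:

* each $\{f_{2j}\}$;
* $\{\theta_{j,s}\}$, when $(j,s)$ is incorrect;
* $\{\theta_{j,s},f_i\}$, when $(j,s)$ is ready, $i<n_{j+1}$ and $v_{i,s}=0$.

This family is c.e., and none of its members is included in $B$. Let $H(X)=\omega$ if $X\cup\{\langle a,0\rangle\}$ includes a forbidden set, and let $H(X)=X\cup\{\langle a,0\rangle\}$ otherwise. This is a consequence operator for which $B$ is consistent, and the hypotheses of Lemma 3.4 hold. So $A$ is $p$-dialectical. It is then also $q$-dialectical and the outcome of a conservative procedure.

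**(1) and (3)** Let $A$ be a completion of $T$, and let $C\le_{tt}A$ be c.e. By equation (1) there is an m-reduction $x\mapsto\chi_x$ of $\overline C$ to $A$. The c.e. theory
$$S=T+\{\neg\chi_x:x\in C\}$$
is included in $A$, and $C$ is tested in $(S,A)$. By Theorem A, $A$ is $d$-dialectical over $S$ if $A\le_{tt}C$, and $p$-dialectical over $S$ if $A\le_{\mathrm T}C$. Together with Lemma 3.3 and part (2), this proves both statements.

**(4)** A $q$-dialectical set $A$ satisfies $C\le_{tt}A\le_{\mathrm T}C$ for some c.e. $C$, by Lemmas 3.1 and 3.2. This condition is invariant under tt-equivalence. Conversely, suppose $X$ satisfies it. The set of propositional formulas true under the assignment $X$ is a completion tt-equivalent to $X$. It is $p$-dialectical by equation (1) and part (2). ∎

## 4. Uniqueness of the dialectical completion

In §§4–6, $T$ is e.i., with sentences $R_e$ as in §2. Call a sentence $\sigma$ *consistent* if $T\nvdash\neg\sigma$.

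**Lemma 4.1.** *From a sentence $\sigma$ and a program $M$ with possible outputs $0,1$, one can compute a sentence $\rho$ such that, if $\sigma$ is consistent:*

* *if $M$ outputs $v$, then $T\vdash\rho^v$;*
* *if $M$ does not halt, then $\sigma\wedge\rho$ and $\sigma\wedge\neg\rho$ are both consistent.*

*Proof.* By the recursion theorem, obtain a program $e$ that runs $M$ while searching for a $T$-proof of $\sigma\to R_e^{\,w}$ for some $w\in\{0,1\}$. If $M$ halts first, $e$ copies its output. If a proof is found first, $e$ outputs $1-w$. The latter event would make $\sigma$ refutable, so it does not occur for consistent $\sigma$. Take $\rho=R_e$. ∎

**Lemma 4.2.** *If $A$ is $d$-dialectical over $T$, then $K$ is tested in $(T,A)$.*

*Proof.* Let $f$ be the listing. For $\varepsilon\in2^u$ put $[\varepsilon]=\bigwedge_{i<u}f_i^{\,\varepsilon(i)}$. Let $\alpha_{u,s}$ be the lexicographically greatest $\varepsilon\in 2^u$ such that $[\varepsilon]$ has not been refuted in $T$ by stage $s$. This is computable and nonincreasing in $s$. By (D), its limit $\alpha_u$ satisfies $[\alpha_u]\in A$.

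Given $x$, use the recursion theorem to obtain the following program $e$. It finds the $u$ with $f_{u-1}=R_e$ and waits for $x$ to enter $K$. If this happens at stage $s$, it outputs $1-\alpha_{u,s}(u-1)$. Note that $u$ is computable from $x$.

For each $\varepsilon\in2^u$, let $e_\varepsilon$ be the program that examines $t=0,1,\dots$ in turn. If $x\in K_t$, it outputs $0$. Otherwise, if $\alpha_{u,t}=\varepsilon$, it outputs $1$. Otherwise it continues. Put
$$\chi_x=\bigvee_{\varepsilon\in2^u}\big([\varepsilon]\wedge R_{e_\varepsilon}\big).$$

If $x\notin K$, then $e_{\alpha_u}$ outputs $1$, so $\chi_x\in A$.

Suppose $x$ enters $K$ at stage $s$. We check that $T$ refutes every disjunct.

* If $\varepsilon>\alpha_{u,s}$, then $[\varepsilon]$ has already been refuted.
* If $\varepsilon=\alpha_{u,s}$, then the output of $e$ makes the last conjunct of $[\varepsilon]$ refutable.
* If $\varepsilon<\alpha_{u,s}$, then $\varepsilon\ne\alpha_{u,t}$ for all $t<s$. So $e_\varepsilon$ outputs $0$, and $T\vdash\neg R_{e_\varepsilon}$.

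Thus $T\vdash\neg\chi_x$. ∎

**Proof of Theorem C(1).** The first equivalence follows from Lemma 4.2 and Theorem A(1), since every c.e. set is m-reducible to $K$.

A $d$-dialectical completion $A$ of $T$ is $d$-dialectical over a c.e. extension, by Theorem B(3). That extension is e.i., so $A\equiv_{tt}K$ by the first equivalence. The converse is Theorem B(1). ∎

Theorem C(2) is now a special case of the following result, in which the completions need not be $\Delta^0_2$.

**Theorem 4.3.** *Let $A,A'$ be completions of e.i. theories $T,T'$. Suppose $K$ is tested in both $(T,A)$ and $(T',A')$, and $A\equiv_{tt}A'$. Then some isomorphism from $T$ to $T'$ carries $A$ onto $A'$.*

*Proof.* Say that sentences $\sigma$ of $T$ and $\sigma'$ of $T'$ *match* if
$$T\vdash\neg\sigma\iff T'\vdash\neg\sigma',\qquad\text{and}\qquad\sigma\in A\iff\sigma'\in A'.$$

**Claim.** *From $\sigma,\sigma'$ and a sentence $\varphi$ of $T'$, one can compute $\psi$ such that, if $\sigma$ matches $\sigma'$, then $\sigma\wedge\psi^v$ matches $\sigma'\wedge\varphi^v$ for $v=0,1$.*

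Since $K$ is m-complete and tested, from any $\Sigma^0_1$ statement $E$ we can compute a sentence $\chi[E]$ that belongs to $A$ if $E$ is false and is $T$-refutable if $E$ is true.

By the recursion theorem, compute a $\Sigma^0_1$ statement $E$ that holds if and only if $T\vdash\sigma\to\chi[E]$. Put $\gamma=\chi[E]$. If $E$ holds, then $T$ refutes $\sigma$. Therefore
$$\sigma\text{ consistent}\quad\Longrightarrow\quad\gamma\in A\ \text{ and }\ \sigma\wedge\neg\gamma\text{ is consistent}. \tag{2}$$
We will arrange the correct membership in $A$ under $\gamma$, and the correct consistency under $\neg\gamma$.

Let $h$ be an m-reduction of $A'$ to $A$, and put
$$\delta_v=\gamma\ \wedge\ h(\sigma'\wedge\varphi^v)\ \wedge\ \chi[\,T'\text{ refutes }\sigma'\wedge\varphi^v\,]\qquad(v=0,1).$$
Let $M$ search for a $v$ such that $T'\vdash\sigma'\to\varphi^v$, and output it. Apply Lemma 4.1 to $\sigma\wedge\neg\gamma$ and $M$, obtaining $\rho$. Define
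$$\psi=\delta_1\vee(\neg\delta_0\wedge\rho).$$

Assume $\sigma$ and $\sigma'$ match. If both are refutable there is nothing to prove. So assume both are consistent. By (2), $\delta_v\in A$ if and only if $\sigma'\wedge\varphi^v\in A'$. Also, $T$ refutes $\delta_v$ whenever $T'$ refutes $\sigma'\wedge\varphi^v$.

Suppose $M$ outputs $v$. Then $T$ proves $\rho^v$ and $\neg\delta_{1-v}$, and hence proves $\psi^v$. So $\sigma\wedge\psi^v$ and $\sigma'\wedge\varphi^v$ are provably equivalent to $\sigma$ and $\sigma'$ respectively. The other two sentences are refutable. Both pairs match.

Suppose $M$ does not halt. Then both sentences $\sigma'\wedge\varphi^v$ are consistent with $T'$. Since $\neg\gamma$ implies $\psi\leftrightarrow\rho$, Lemma 4.1 shows that both sentences $\sigma\wedge\psi^v$ are consistent with $T$. If $\sigma'\notin A'$, then $\sigma\notin A$, and none of the four sentences belongs to its completion. Otherwise $\sigma\in A$, and exactly one $v$ has $\sigma'\wedge\varphi^v\in A'$. For that $v$ we have $\delta_v\in A$ and $\delta_{1-v}\notin A$, so $\psi^v\in A$. This proves the Claim.

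The Claim also holds with the two theories interchanged. We now build lists $\xi_0,\xi_1,\dots$ and $\xi'_0,\xi'_1,\dots$, each without repetitions, such that for all $n$ and $\varepsilon\in2^n$ the sentences
$$\sigma_\varepsilon=\bigwedge_{i<n}\xi_i^{\,\varepsilon(i)}\qquad\text{and}\qquad\sigma'_\varepsilon=\bigwedge_{i<n}(\xi'_i)^{\varepsilon(i)}$$
match. This holds for $n=0$.

At an even step $n$, let $\xi'_n$ be the first unlisted sentence of $T'$. Apply the Claim to $\sigma_\varepsilon,\sigma'_\varepsilon,\xi'_n$ to get $\psi_\varepsilon$. Let $\xi_n$ be $\bigvee_{\varepsilon\in2^n}(\sigma_\varepsilon\wedge\psi_\varepsilon)$, padded with double negations so that it is new. Then $\sigma_\varepsilon\wedge\xi_n^v$ is logically equivalent to $\sigma_\varepsilon\wedge\psi_\varepsilon^v$, so matching is preserved. At odd steps, interchange the two sides.

The map $F(\xi_i)=\xi'_i$ is a computable bijection. The theory $T$ proves $\beta(\xi_0,\dots,\xi_{n-1})$ exactly when it refutes $\sigma_\varepsilon$ for every $\varepsilon$ falsifying $\beta$, and likewise for $T'$. So $F$ is an isomorphism. For each $n$, the unique $\varepsilon\in2^n$ with $\sigma_\varepsilon\in A$ also has $\sigma'_\varepsilon\in A'$. Hence $F(A)=A'$. ∎

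## 5. The $p$-dialectical completions of arithmetic

**Lemma 5.1.** *If $B$ is a completion of $T$ and $B\le_{tt}X$, then $T$ has a completion $A\equiv_{tt}X$.*

*Proof.* Given $\sigma$ and $\varphi$, let $e$ be the program that searches for a $v$ with $T\vdash\sigma\to\varphi^v$ and outputs it. Put $v(\sigma,\varphi)=B(R_e)$. If $\sigma$ is consistent, so is $\sigma\wedge\varphi^{v(\sigma,\varphi)}$: either $e$ halts and $B$ returns its output, or both choices are consistent.

Let $\iota(\sigma)$ be the sentence given by Lemma 4.1 for $\sigma$ and a nonhalting program. List all sentences as $\varphi_0,\varphi_1,\dots$, and define consistent sentences
$$\sigma_0=\neg\bot,\qquad\sigma_{2n+1}=\sigma_{2n}\wedge\varphi_n^{\,v(\sigma_{2n},\varphi_n)},\qquad\sigma_{2n+2}=\sigma_{2n+1}\wedge\iota(\sigma_{2n+1})^{X(n)}.$$
They determine a completion $A$, computed from $B\oplus X$. Conversely, $A$ recovers the sequence $(\sigma_n)$, and hence $X$, by deciding $\varphi_n$ and $\iota(\sigma_{2n+1})$ in turn. Both algorithms halt on every oracle. So $A\equiv_{tt}X$. ∎

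### Proof of Theorem D

**(1)** A completion $A$ of $T$ computes the function $g(e)=1-A(R_{\hat e})$, where $\hat e$ is a program that computes $\Phi_e(e)$. This function satisfies $g(e)\ne\Phi_e(e)$. By Arslanov's criterion, every c.e. set computing $A$ is Turing complete. The statement now follows from Theorem B(2) and equation (1).

**(2)** By equation (1) and Myhill's theorem, two completions are computably isomorphic if and only if they are tt-equivalent. The stated conditions on $X$ are necessary by part (1).

Suppose $X$ satisfies them. Lemma 5.1 gives a completion $A\equiv_{tt}X$ of $T$. By part (1) and Theorem B(3), it is $p$-dialectical over some c.e. extension $S$ of $T$. By Theorem A(2), $A\le_{\mathrm T}C$ for a c.e. set $C$ tested in $(S,A)$, say by $(\chi_x)$.

The theory $S$ is e.i., so there is an isomorphism $F$ from $S$ to $T$, by [11] or Theorem C(2). Then $F(A)$ is a completion of $T$ computably isomorphic to $A$. The sentences $F(\chi_x)$ test $C$ in $(T,F(A))$. By Theorem A(2), $F(A)$ is $p$-dialectical over $T$. ∎

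### Proof of Theorem E(1)

Let $Y$ be $\Delta^0_2$. By Theorem C(1), $K$ tt-computes a completion of $T$. So Theorem D(2) applies to $X=Y\oplus K$. The resulting completion $A$ has $Y\le_1A$ by equation (1). ∎

This recovers [1, Theorem 6.3], with a system that reasons in PA itself. Indeed, given a uniformly $\Delta^0_2$ family $(V_e)$, the set
$$Y=\{\langle e,i\rangle:\Phi_i(\langle e,i\rangle)\text{ halts with a value outside }V_e\}$$
is $\Delta^0_2$ and is m-reducible to no $V_e$. So a completion to which $Y$ is 1-reducible lies outside the family.

From now on, $(\Psi_i)$ is a standard list of partial tt-reductions. Thus $\Psi_i(x)$, when defined, is a truth-table condition, and $\Psi_i^X(x)$ is its value on the oracle $X$.

### Proof of Theorem E(2)

Take a completion $B$ of $T$ with $B'\le_{tt}K$. By Theorems D(2) and C(1), it suffices to find a Turing complete c.e. set $C$ with $K\not\le_{tt}C\oplus B$.

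The c.e. set $U=\{e:\Psi_e(e)\text{ is defined}\}$ is Turing complete. Choose an injective computable enumeration $(k_t)$ of $U$ such that all queries of $\Psi_{k_t}(k_t)$ are less than $t$. This is possible because $U$ includes an infinite computable set of indices whose conditions make no queries, and these can be used to delay the other indices. Let
$$C=\{s:\exists t>s\ (k_t<k_s)\}.$$
By Dekker's theorem, $C$ is c.e. and Turing complete. If $e=k_t$, then every $s<t$ outside $C$ has $k_s<e$. Hence $|[0,t)\setminus C|\le e$.

For $z\le e$ consider two statements.

* $\mathrm{Few}(e,z)$: $e=k_t$ for some $t$, and $|[0,t)\setminus C_s|\le z$ for some stage $s$.
* $\mathrm{Sat}(e,z)$: $\mathrm{Few}(e,z)$ holds, and $\Psi_e^{C_s\oplus B}(e)=1$ for the first such $s$.

Both are c.e. in $B$. We have $e\in U$ if and only if $\mathrm{Few}(e,e)$. For the least $z$ satisfying $\mathrm{Few}(e,z)$, the corresponding $C_s$ agrees with $C$ below $t$. So the truth values of these $2e+2$ statements determine whether $e$ belongs to
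$$Y=\{e\in U:\Psi_e^{C\oplus B}(e)=1\}.$$
Thus $Y\le_{tt}B'\le_{tt}K$. If $K\le_{tt}C\oplus B$, then $\overline Y=\Psi_e^{C\oplus B}$ for some total $\Psi_e$. This is contradictory at the argument $e$. ∎

## 6. A completion of degree $\mathbf 0'$ that cannot be reached

We prove Theorem E(3). Using oracle $K$, we construct a completion $B$ of $T$ and a set $G=\{a_0<a_1<\cdots\}$ such that
$$a_n\equiv K(n)\pmod 2$$
and every c.e. set tt-reducible to $G\oplus B$ is low. Then $G\oplus B\equiv_{\mathrm T}K$, and Lemma 5.1 gives a completion $A\equiv_{tt}G\oplus B$. By Theorems D(1) and B(2), this $A$ has all the required properties.

The idea is as follows. We try to diagonalize against each equation $W_e=\Psi_i^{G\oplus B}$. If we never succeed, then for each $z$, evidence that $z\in W_e'$ cannot first appear at a late step of the construction. This allows $K$ to decide $W_e'$.

### Conditions

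List all sentences as $\varphi_0,\varphi_1,\dots$. A *condition* is a triple $P=(E,\ell,\sigma)$ with $E\subseteq[0,\ell)$ and $\sigma$ consistent. It commits us to $G\cap[0,\ell)=E$ and $\sigma\in B$.

A *refinement* of $P$ is a condition $(E,\ell^*,\sigma^*)$ with $\ell^*\ge\ell$ and $\sigma^*\vdash\sigma$.

If $|E|=n$, a *successor* of $P$ is a condition $(E\cup\{a\},\ell^*,\sigma^*)$ such that $a\ge\ell$, $a\equiv K(n)\pmod2$, and $\sigma^*$ implies $\sigma$ and decides $\varphi_n$.

With oracle $K$ we can find a successor of any condition. Refinements of successors of $P$, and successors of refinements of $P$, are successors of $P$.

When $\Psi_i(x)$ is defined, let $\psi_i(E,x)$ be the sentence obtained from this truth-table condition as follows. Answer all queries about $G$ according to the finite set $E$, and replace each query "$\varphi\in B$" by $\varphi$.

Fix a *requirement* $j=\langle e,i\rangle$. Say that $P$ *can defeat $j$ at $x$* if $\Psi_i(x)$ is defined and
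$$\sigma\wedge\psi_i(E,x)^{1-W_e(x)}$$
is consistent. This is decidable in $K$. In that case, add the displayed conjunct to $\sigma$ and raise $\ell$ above all the queries about $G$. The resulting refinement commits us to $\Psi_i^{G\oplus B}(x)\ne W_e(x)$. We say that it, and each of its successors, *defeats* $j$.

Say that $P$ *predicts* a binary string $w$ if, for all $x<|w|$, $\Psi_i(x)$ is defined and $T+\sigma\vdash\psi_i(E,x)^{w(x)}$. Let $J_i(P,z)$ be the $\Sigma^0_1$ statement
$$P\text{ predicts some }w\text{ such that }\Phi_z^w(z)\text{ halts}.$$
If $|E|=n$, call a successor $Q$ of $P$ *safe for $j$* if, for all $z\le n$,
$$J_i(Q,z)\quad\Longrightarrow\quad J_i(P,z)\ \text{ and }\ z\in W_e'. \tag{3}$$

**Lemma 6.1.** *Given $j$, $P$ and a successor $Q$ of $P$, with oracle $K$ we can either verify that $Q$ is safe for $j$, or find a successor of $P$ that defeats $j$.*

*Proof.* For each $z\le n$, decide $J_i(Q,z)$. If it holds, find a witness $w$, and ask whether $P$ or $Q$ can defeat $j$ at some $x<|w|$.

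If $Q$ can, refine it accordingly. If $P$ can, refine it and take a successor. In either case we obtain a successor of $P$ that defeats $j$.

If neither can, then both $P$ and $Q$ predict $W_e{\restriction}|w|$. The sentence of $Q$ is consistent, so $w=W_e{\restriction}|w|$. Hence $J_i(P,z)$ holds and $z\in W_e'$. If this happens for every $z\le n$ with $J_i(Q,z)$, then $Q$ is safe for $j$. ∎

### Construction

Start with $P_0=(\emptyset,0,\neg\bot)$ and no requirement marked.

At stage $n$, let $Q$ be a successor of $P_n$. Go through the unmarked requirements $j\le n$ in *decreasing* order, applying Lemma 6.1 to $j$, $P_n$ and the current $Q$. Whenever the lemma returns a successor defeating $j$, replace $Q$ by it. At the end put $P_{n+1}=Q$. If there was a replacement, mark the last requirement $j^*$ that caused one.

Then $P_{n+1}$ defeats $j^*$ and is safe for every unmarked $j<j^*$. If nothing was marked at this stage, $P_{n+1}$ is safe for every unmarked $j\le n$.

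The sequence $P_n=(E_n,\ell_n,\sigma_n)$ is computable in $K$. It determines $G=\bigcup_nE_n$ and a completion $B$ of $T$, both computable in $K$. The parity requirement on $G$ holds by the definition of successor.

### Verification

Suppose $\Psi_i$ is total and $W_e=\Psi_i^{G\oplus B}$. Then $j=\langle e,i\rangle$ is never marked. Each requirement is marked at most once, so there is $n_0\ge j$ such that no requirement below $j$ is marked at a stage $n\ge n_0$. For every $n\ge n_0$, the successor $P_{n+1}$ of $P_n$ is therefore safe for $j$.

Given $z$, put $n=\max(n_0,z)$. We claim that
$$z\in W_e'\iff J_i(P_{n+1},z). \tag{4}$$
The implication from right to left is part of (3).

Conversely, suppose $\Phi_z^w(z)$ halts for an initial segment $w$ of $W_e$. For large $m$, the set $E_m$ agrees with $G$ on all queries about $G$ made by the conditions $\Psi_i(x)$, $x<|w|$. The sentences $\psi_i(E_m,x)^{w(x)}$ then no longer depend on $m$, and they belong to $B$. For still larger $m$, they follow from $\sigma_m$. So $J_i(P_m,z)$ holds for some $m>n+1$. Applying (3) at stages $m-1,m-2,\dots,n+1$ gives $J_i(P_{n+1},z)$.

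The right side of (4) is decidable in $K$, uniformly in $z$. Hence $W_e'\le_{\mathrm T}K$, so $W_e$ is low. This completes the proof of Theorem E. ∎
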